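\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\Ss}{\mathfrak{S}_\sigma}
\newcommand{\Si}{\mathfrak{S}_\sigma^\infty}
\newcommand{\Sn}{\mathfrak{S}_{\mathrm{sn}\to\sigma}^\infty}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Dr}{\operatorname*{Dr}}

\title{Extensions of Groups with the $\sigma$-Subnormal Join Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma$ be a partition of the set of all primes, and let $\Ss$ (resp.\ $\Si$) be the class of locally finite groups in which every join of two (resp.\ arbitrarily many) $\sigma$-subnormal subgroups is $\sigma$-subnormal. Ferrara and Trombetti found classes $\fX$ satisfying $\fX\Si\fX=\Si$, $\fX\Ss\fX=\Ss$ or $\Si\fX\le\Ss$. For each of these three relations we determine all the classes $\fX$ that satisfy it. In each case the answer is given by one family of forbidden subnormal sections. We also settle two questions of Ferrara and Trombetti. An extension of an $\Ss$-group by a locally finite group of finite rank always lies in $\Ss$, contrary to their conjecture; and $\Si$ contains all locally finite groups only when $\sigma$ has a single member.
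\end{abstract}

\noindent{\it Mathematics Subject Classification (2020)}: 20F50, 20E15

\noindent{\it Keywords}: locally finite group; $\sigma$-subnormal subgroup; join problem; subnormal section

\section{Introduction}

Wielandt's theorem that the subnormal subgroups of a finite group generate subnormal subgroups fails for infinite groups. The groups in which it holds for two, or for arbitrarily many, subgroups form classes $\mathfrak S$ and $\mathfrak S^\infty$ that are not closed under extensions. Which extensions are harmless has been investigated by Robinson \cite{Rob65}, Smith \cite{Smith} and others; see the monograph \cite{LS}.

Fix a partition $\sigma=\{\sigma_i: i\in I\}$ of the set $\mathbb P$ of all primes. A subgroup $X$ of $G$ is {\it $\sigma$-subnormal} if there is a chain $X=X_0\le X_1\le\dots\le X_n=G$ in which, for each $j$, either $X_{j-1}\trianglelefteq X_j$ or $X_j/(X_{j-1})_{X_j}$ is a $\sigma_i$-group for some $i$. This notion was introduced for finite groups by Skiba \cite{Skiba} and carried over to locally finite groups by Ferrara and Trombetti \cite{FT1}. In \cite{FT2} they studied the class $\Ss$ (resp.\ $\Si$) of locally finite groups in which the join of two (resp.\ of any family of) $\sigma$-subnormal subgroups is $\sigma$-subnormal. Write $\fX_1\fX_2$ for the class of $\fX_1$-by-$\fX_2$ groups. The main results of \cite{FT2} are, within the universe of locally finite groups,
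\begin{equation}\label{known}
\fM\Si\fM=\Si,\qquad \fM\Ss\fM=\Ss,\qquad \Si\mathfrak Y\le\Ss,\qquad \Si\mathfrak T\le\Ss .
\end{equation}
Here $\fM$ consists of the groups with a finite series each of whose factors satisfies the maximal or the minimal condition on subnormal subgroups, $\mathfrak Y$ of the groups $G$ with a normal subgroup $N$ such that $G/N$ and $N'$ have finite rank, and $\mathfrak T$ of the groups in which normality is transitive.

\medskip

Our purpose is to replace $\fM$, $\mathfrak Y$ and $\mathfrak T$ by the largest possible classes. A {\it subnormal section} of $G$ is a quotient of a subnormal subgroup of $G$. A {\it $\sigma$-sequence} is an infinite sequence $p_1,p_2,\dots$ of odd primes lying in pairwise different members of $\sigma$. Let $F(p,n)$ be the free group of rank $n$ in the variety of groups of exponent $p$ and class at most $2$. We say that a group is of {\it type $1$, $2$ or $3$} if, for some $\sigma$-sequence, it is isomorphic to the restricted direct product
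\[
\Dr_{n\ge1} C_{p_n},\qquad \Dr_{n\ge1} (C_{p_n})^n\qquad\text{or}\qquad \Dr_{n\ge1} F(p_n,n),
\]
respectively. Let $\fD_k$ be the class of locally finite groups with no subnormal section of type $k$.

\begin{main}\label{A}
Let $\fX$ be any class of locally finite groups.
\begin{itemize}
\item[\rm(1)] $\fX\Si\fX=\Si$ if and only if $\fX\le\fD_1\cap\Si$.
\item[\rm(2)] $\fX\Ss\fX=\Ss$ if and only if $\fX\le\fD_2$.
\item[\rm(3)] $\Si\fX\le\Ss$ if and only if $\fX\le\fD_3$.
\end{itemize}
\end{main}

No closure property of $\fX$ is assumed. For each single group $Q$ outside the stated class, the relation already fails for a split extension by $Q$ of an abelian group, in (1) and (3), or of a metabelian group, in (2). The class $\fD_2$ contains $\fM$ and every locally finite group whose primary subgroups have bounded rank. The class $\fD_3$ contains $\fD_2$, $\mathfrak Y$, $\mathfrak T$, and also, for instance, every locally finite group whose primary subgroups are abelian.

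For section-closed classes we can also solve the problem in which $\fX$ occurs only on the left. Let $\fL$ be the class of locally finite groups with no subnormal section $\Dr_n V_n$ of the following kind: $(p_n)$ is a $\sigma$-sequence, and each $V_n$ is a finite abelian $p_n$-group that either has order at least $p_n^n$, or has an automorphism of prime order $q_n\neq p_n$, with $q_n$ and $p_n$ in the same member of $\sigma$. Then $\fD_1\le\fL\le\fD_2\le\fD_3$.

\begin{main}\label{B}
Let $\fX$ be a class of locally finite groups closed under forming subnormal subgroups and quotients.
\begin{itemize}
\item[\rm(1)] $\fX\Si=\Si$ if and only if $\fX\le\fL\cap\Si$.
\item[\rm(2)] $\fX\Ss=\Ss$ if and only if $\fX\le\fD_2$.
\end{itemize}
\end{main}

Two questions were posed in \cite{FT2}. Question 5.9 asks whether a locally finite extension of an $\Ss$-group by a group of finite rank lies in $\Ss$, and a negative answer was conjectured. Theorem~\ref{A}(2) shows that the answer is positive. Question 3.13 asks whether $\Si$ contains every locally finite group when $\sigma$ is finite. Theorem~\ref{counter} shows that it does not, unless $\sigma=\{\mathbb P\}$.

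\medskip

Apart from \eqref{known}, the closest earlier results are the following. It is proved in \cite[Theorem 5.7]{FT2} that an extension of a group of finite rank by an $\Ss$-group lies in $\Ss$; the analogue for $\mathfrak S$ is in \cite{Smith}. It is also remarked in \cite{FT2}, without separate proofs, that in the first two relations of \eqref{known} one may replace $\fM$ by any section-closed subclass of $\Si$ (resp.\ $\Ss$) whose $\sigma$-hypercentral members are $\sigma$-nilpotent. All such classes lie in $\fD_1$. The ``if'' part of Theorem~\ref{A}(1) is in substance that remark, and we give a complete proof of it.

Section \ref{prel} collects notation and auxiliary results. Section \ref{secinf} treats $\Si$ and Section \ref{sectwo} treats $\Ss$. Theorem~\ref{A}(3) is proved in Section \ref{secmixed}, by means of a result on the action of finite $p$-groups that do not involve $F(p,k)$.

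\section{Preliminaries and notation}\label{prel}

From now on all groups are locally finite, and every class contains the trivial groups. ``Almost all'' means all but finitely many. We write $[A,{}_mX]$ for $[A,X,\dots,X]$ with $m$ copies of $X$. A class is {\it section-closed} if it is closed under forming subnormal sections. For other notation see \cite{LS,Rob72}.

\subsection*{$\sigma$-Subnormality}

A group is {\it $\sigma$-primary} if it is a $\sigma_i$-group for some $i$. It is {\it $\sigma$-hypercentral} if it is a direct product of $\sigma$-primary groups, and {\it $\sigma$-nilpotent} if finitely many factors suffice. The {\it $\sigma$-components} of $G$ are the subgroups $O_{\sigma_i}(G)$, and $F_\sigma(G)$ is their product. The smallest normal subgroup of $G$ with $\sigma$-hypercentral quotient is denoted by $G^\sigma$.

The relation of $\sigma$-subnormality is transitive, and is preserved by intersections with subgroups, by homomorphic images and by inverse images. Every subgroup of a $\sigma$-nilpotent group is $\sigma$-subnormal. The classes $\Ss$ and $\Si$ are closed under quotients and $\sigma$-subnormal subgroups. As in \cite{FT2}, $\Sn$ is the class of groups in which every join of subnormal subgroups is $\sigma$-subnormal. It is section-closed and contains $\Si$.

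We use the following results. Numbers in \cite{FT2} refer to the arXiv version.

\begin{itemize}
\item[(Q1)] A $\sigma$-subnormal subgroup $H$ of $G$ has a characteristic subgroup $S$ such that $S$ is subnormal in $G$ and $H/S$ is $\sigma$-nilpotent. In particular, $H^\sigma$ is subnormal in $G$ \cite[Lemma 2.2]{FT2}.
\item[(Q2)] A $\sigma$-subnormal $\sigma_i$-subgroup of $G$ lies in $O_{\sigma_i}(G)$ \cite[Lemma 2.6]{FT1}. Hence every $\sigma$-hypercentral $\sigma$-subnormal subgroup lies in $F_\sigma(G)$.
\item[(Q3)] If $J$ is a join of finitely many $\sigma$-subnormal subgroups of $G$, then $J^\sigma$ is subnormal in $G$ \cite[Corollaries 2.7 and 2.8, and the proof of Theorem 4.5]{FT2}.
\item[(Q4)] If the join of any two subnormal subgroups of $G$ is $\sigma$-subnormal, then $G\in\Ss$ \cite[Lemma 4.1 and Theorem 4.2]{FT2}.
\item[(Q5)] A section-closed class lies in $\Ss$ if all its soluble members do \cite[Theorem 5.4]{FT2}.
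\item[(Q6)] Extensions of groups of finite rank by $\Ss$-groups, and metabelian groups, lie in $\Ss$ \cite[Theorem 5.7 and Corollary 5.11]{FT2}.
\end{itemize}

We also need four classical theorems.

\begin{itemize}
\item A group $X$ of automorphisms of $U$ with $[U,{}_mX]=1$ for some $m$ is nilpotent (Hall \cite{Hall}).
\item A group generated by nilpotent subnormal subgroups is locally nilpotent, and its cyclic subgroups are subnormal (Baer; see \cite{LS}).
\item A group in which every subgroup is subnormal of defect at most $m$ is nilpotent of class bounded in terms of $m$ (Roseblade \cite{Ros}).
\item If $H$ and $K$ are subnormal and $H/H'\otimes K/K'$ has finite rank, then $\langle H,K\rangle$ is subnormal (a case of Williams' theorem \cite{Will}; see \cite[Theorem 5.1.1]{LS}).
\end{itemize}

\begin{lem}\label{dirprod}
Let $U$ be a $\sigma$-hypercentral group with $\sigma$-components $U_i$.
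\begin{itemize}
\item[\rm(1)] A subgroup $X$ is $\sigma$-subnormal in $U$ if and only if there is $m$ such that $X\cap U_i$ is subnormal of defect at most $m$ in $U_i$ for almost all $i$.
\item[\rm(2)] If all subgroups of $U$ are $\sigma$-subnormal, there is $c$ such that almost all $U_i$ are nilpotent of class at most $c$.
\end{itemize}
\end{lem}
\begin{proof}
(1) We have $X=\Dr_i X_i$, where $X_i=X\cap U_i$. If $X$ is $\sigma$-subnormal and $S$ is as in (Q1), then $X_i=S\cap U_i$ for almost all $i$, which gives the condition. Conversely, replacing the finitely many exceptional $X_i$ by $U_i$ yields a subnormal subgroup $X^*$ of $U$. The subgroup $X$ contains a normal subgroup of $X^*$ with $\sigma$-nilpotent quotient, so it is $\sigma$-subnormal in $X^*$.

(2) Otherwise Roseblade's theorem provides distinct indices $i_1,i_2,\dots$ and subgroups $X_n\le U_{i_n}$ that are not subnormal of defect at most $n$. By (1), their product is not $\sigma$-subnormal.
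\end{proof}

\begin{lem}\label{sections}
Let $X$ be $\sigma$-subnormal in $G$, and let $X/Y$ be a $\sigma$-hypercentral quotient of $X$. After the removal of finitely many $\sigma$-components, $X/Y$ is isomorphic to a subnormal section of $G$.
\end{lem}
\begin{proof}
If $S\le X$ is as in (Q1), then $SY/Y\simeq S/(S\cap Y)$ contains almost all $\sigma$-components of $X/Y$.
\end{proof}

\subsection*{Joins}

The next two lemmas are versions of \cite[Theorem 4.5]{FT2} and \cite[Corollary 3.5]{FT1}. We include the short proofs.

\begin{lem}\label{cover}
Let $J$ be a join of $\sigma$-subnormal subgroups of $G$. Every finite subset of $J$ lies in a $\sigma$-subnormal subgroup of $G$ contained in $J$. Consequently, for each $L\le G$, the subgroup $J\cap L$ is a join of $\sigma$-subnormal subgroups of $L$.
\end{lem}
\begin{proof}
Let $\Omega$ be a finite subset of $J$. We may assume that $J$ is a join of finitely many $\sigma$-subnormal subgroups, so that $J^\sigma$ is subnormal by (Q3). Its normal closure series $J^\sigma=U_0\trianglelefteq\dots\trianglelefteq U_m=G$ is $J$-invariant. Put $X=\langle\Omega\rangle J^\sigma$. By (Q2), $JU_j/U_j\le F_\sigma(JU_{j+1}/U_j)$. The finite group $XU_j/U_j$ therefore lies in a normal $\sigma$-nilpotent subgroup of $JU_{j+1}/U_j$. Hence $XU_j$ is $\sigma$-subnormal in $XU_{j+1}$ for each $j$, and $X$ is $\sigma$-subnormal in $G$.
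\end{proof}

\begin{lem}\label{absorb}
Let $J$ be a join of $\sigma$-subnormal subgroups of $G$, and let $R\trianglelefteq G$.
\begin{itemize}
\item[\rm(1)] If $R$ is a $\sigma_i$-group, then $O^{\sigma_i}(JR)\le J$.
\item[\rm(2)] If $R$ has a finite series of normal subgroups of $G$ with $\sigma$-primary factors, then $J$ is $\sigma$-subnormal in $JR$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $g$ be a $\sigma_i'$-element of $JR$. By Lemma \ref{cover}, $g\in XR$ for some $\sigma$-subnormal subgroup $X\le J$. Let $X=X_0<\dots<X_m=XR$ be a chain as in the definition of $\sigma$-subnormality. Since $X_j=X_{j-1}(X_j\cap R)$, the quotient of $X_j$ by the core of $X_{j-1}$ is a $\sigma_i$-group, for either kind of step. Thus every $\sigma_i'$-element of $X_j$ lies in $X_{j-1}$, and so $g\in X$.

(2) Apply (1) to each factor of the series.
\end{proof}

\subsection*{The classes $\fD_1$, $\fD_2$ and $\fD_3$}

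If finitely many factors are removed from a group of type $k$, what remains still has a quotient of type $k$. By Lemma \ref{sections}, each $\fD_k$ is therefore closed under quotients and $\sigma$-subnormal subgroups. The class $\fL$ is clearly section-closed.

\begin{lem}\label{D1}
Every $\sigma$-hypercentral group in $\fD_1$ is $\sigma$-nilpotent.
\end{lem}
\begin{proof}
A non-trivial $\sigma$-component without involutions is locally soluble, by the Feit--Thompson theorem, so its chief factors are abelian. It therefore has a subnormal subgroup of defect at most $2$ with a quotient of odd prime order. Infinitely many such components would give a subnormal section of type $1$.
\end{proof}

The following use of a twisted wreath product passes from a section to the whole group.

\begin{lem}\label{induce}
Let $D$ be a subnormal section of $Q$, and let $D$ act on a group $N_0$. Then $Q$ acts on a restricted direct power $N$ of $N_0$ in such a way that $N_0\rtimes D$ is isomorphic to a subnormal section of $N\rtimes Q$.
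\end{lem}
\begin{proof}
Write $D=S/T$ with $S$ subnormal in $Q$. Let $N$ be the group of functions $f\colon Q\to N_0$ that are supported on finitely many cosets $xS$ and satisfy $f(xs)=f(x)^s$ for $x\in Q$, $s\in S$. Let $Q$ act by $f^g(x)=f(gx)$. The subgroup $N\rtimes S$ is subnormal in $N\rtimes Q$, and evaluation at $1$ induces an epimorphism $N\rtimes S\to N_0\rtimes D$.
\end{proof}

\section{The class $\Si$}\label{secinf}

We first deal with a split extension of a $\sigma$-hypercentral group.

\begin{lem}\label{split}
Let $G=V\rtimes J$, where $V$ is a $\sigma$-hypercentral group in $\fL\cap\Si$ and $J$ is a join of $\sigma$-subnormal subgroups of $G$. Then $J$ is $\sigma$-subnormal in $G$.
\end{lem}
\begin{proof}
Each subgroup of $V$ is the product of its $\sigma$-components, which are $\sigma$-subnormal in $V$. Hence all subgroups of $V$ are $\sigma$-subnormal. By Lemma \ref{dirprod}(2) and the definition of $\fL$, there are integers $c,k$ and a finite set $I_0\subseteq I$ such that, for $i\notin I_0$ and $p\in\sigma_i$:
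\begin{itemize}
\item $O_{\sigma_i}(V)$ is nilpotent of class at most $c$;
\item its $p$-component $V_p$ satisfies $|V_p/V_p'|\le p^k$;
\item $V_p/V_p'$ has no automorphism of prime order in $\sigma_i\setminus\{p\}$.
\end{itemize}
For these primes $|V_p|\le p^m$, where $m=k+k^2+\dots+k^c$. By Lemma \ref{absorb}(1), $O^{\sigma_i}(JV_p)$ lies in $J$, so it meets $V_p$ trivially and centralizes it. Thus $J$ induces a $\sigma_i$-group of automorphisms on $V_p$. This is a $p$-group, because an automorphism of $V_p$ of prime order $q\ne p$ acts non-trivially on $V_p/V_p'$. Hence $[V_p,{}_mJ]=1$.

Let $V^*$ be the product of these $V_p$. Then $J$ is subnormal in $JV^*$. Since $V/V^*$ is $\sigma$-nilpotent, $JV^*$ is $\sigma$-subnormal in $G$ by Lemma \ref{absorb}(2).
\end{proof}

\begin{theo}\label{infsuff}
Let $N\trianglelefteq G$, with $N$ and $G/N$ in $\Si$. If $N\in\fL$ or $G/N\in\fD_1$, then $G\in\Si$.
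\end{theo}
\begin{proof}
Let $J$ be a join of $\sigma$-subnormal subgroups of $G$. Then $JN$ is $\sigma$-subnormal in $G$, and $J\cap N$ is $\sigma$-subnormal in $N$ by Lemma \ref{cover}. By (Q1), $J\cap N$ has a characteristic subgroup $S$, subnormal in $N$, with $(J\cap N)/S$ $\sigma$-nilpotent. The normal closure series $S=U_0\trianglelefteq\dots\trianglelefteq U_m=N$ is $J$-invariant. Fix $j<m$ and put
\[
J^*=JU_j/U_j,\qquad U=U_{j+1}/U_j,\qquad G^*=J^*U .
\]
It suffices to show that $J^*$ is $\sigma$-subnormal in $G^*$.

The group $J^*\cap U$ is a section of $(J\cap N)/S$, so it is $\sigma$-nilpotent. By Lemma \ref{cover} and (Q2), it lies in a product $R$ of finitely many $\sigma$-components of $U$. By Lemma \ref{absorb}(2), $J^*$ is $\sigma$-subnormal in $J^*R$. Factor out the core of $J^*R$ in $G^*$, which contains $R$, and use bars for the images of $G^*$, $U$ and $J^*$. Then
\[
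\bar G=\bar U\rtimes\bar J,\qquad C_{\bar J}(\bar U)=1,
\]
and it remains to prove that $\bar J$ is $\sigma$-subnormal in $\bar G$.

Let $F_1=F_\sigma(\bar G)$ and $F_2/F_1=F_\sigma(\bar G/F_1)$. Suppose that $H\le\bar J$ is $\sigma$-subnormal in $\bar G$. Since $H^\sigma$ is subnormal, $[\bar U,{}_eH^\sigma]\le\bar U\cap H^\sigma=1$ for some $e$. So $H^\sigma$ is nilpotent by Hall's theorem. Now (Q2) gives $H^\sigma\le F_1$, and then $H\le F_2$. Therefore $\bar J\le F_2$.

Suppose first that $N\in\fL$. Put $V_1=F_1\cap\bar U$ and $V_2=F_2\cap\bar U$. The groups $V_1$ and $V_2/V_1$ are $\sigma$-hypercentral subnormal sections of $N$. Two applications of Lemma \ref{split} show that $\bar J$ is $\sigma$-subnormal in $\bar JV_2=F_2$, which is normal in $\bar G$.

Suppose now that $G/N\in\fD_1$. The image of $J\cap N$ in $\bar J$ is $\sigma$-nilpotent, and the corresponding quotient of $\bar J$ is an image of $JN/N\in\fD_1$. As $\bar J\le F_2$, this quotient is an extension of a $\sigma$-hypercentral group by a $\sigma$-hypercentral group, and both are $\sigma$-nilpotent by Lemma \ref{D1}. Hence the set $I_0$ of indices $i$ with $\sigma_i\cap\pi(\bar J)\ne\emptyset$ is finite. Define
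\[
R_1=\prod_{i\in I_0}O_{\sigma_i}(\bar G),\qquad R_2/R_1=\prod_{i\in I_0}O_{\sigma_i}(\bar G/R_1).
\]
For $H$ as above, (Q2) gives $H^\sigma\le R_1$ and $H\le R_2$. Thus $\bar J\le R_2\trianglelefteq\bar G$, and $\bar J$ is $\sigma$-subnormal in $R_2$ by Lemma \ref{absorb}(2).
\end{proof}

The converse statements rest on one simple example.

\begin{lem}\label{infex}
Let $(p_n)$ be a $\sigma$-sequence. For each $n$, let $V_n$ be a finite abelian $p_n$-group and $\alpha_n$ an automorphism of $V_n$ such that $V_n\rtimes\langle\alpha_n\rangle$ is $\sigma$-primary. If $[V_n,{}_{k_n}\alpha_n]\neq1$, where $k_n\to\infty$, then $\Dr_n\big(V_n\rtimes\langle\alpha_n\rangle\big)\notin\Si$.
\end{lem}
\begin{proof}
By Lemma \ref{dirprod}(1), each $\langle\alpha_n\rangle$ is $\sigma$-subnormal, but their join is not.
\end{proof}

\begin{theo}\label{infexact}
The following conditions on a group $Q$ are equivalent:
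\begin{itemize}
\item[\rm(a)] $Q\in\fD_1\cap\Si$;
\item[\rm(b)] every extension of an $\Si$-group by $Q$ lies in $\Si$;
\item[\rm(c)] every split extension of an abelian group by $Q$ lies in $\Si$.
\end{itemize}
\end{theo}
\begin{proof}
Theorem \ref{infsuff} shows that (a) implies (b), and (b) implies (c) trivially. Assume (c), so that $Q\in\Si$. If $Q$ had a subnormal section $\Dr_n C_{p_n}$ of type $1$, then by Lemma \ref{induce} some split extension of an abelian group by $Q$ would have $\Dr_n(C_{p_n}\wr C_{p_n})$ as a subnormal section. This group is not in $\Si$, by Lemma \ref{infex} with $k_n=p_n-1$.
\end{proof}

Since $\fD_1\le\fL$, Theorems \ref{infsuff} and \ref{infexact} prove Theorem~\ref{A}(1).

\begin{proof}[Proof of Theorem \ref{B}(1)]
The condition is sufficient by Theorem \ref{infsuff}. Conversely, let $\fX\Si=\Si$, so that $\fX\le\Si$. Suppose that $\fX$ contains a group $\Dr_n V_n$ as in the definition of $\fL$.

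If $|V_n|\ge p_n^n$, then $V_n$ has a subgroup $(C_{p_n})^k$ or $C_{p_n^k}$, where $k=\lceil\sqrt n\,\rceil$. Replace $V_n$ by this subgroup, and let $\alpha_n$ be a unipotent Jordan block or the map $v\mapsto v^{1+p_n}$, respectively. Then $\alpha_n$ has $p_n$-power order and $[V_n,{}_{k-1}\alpha_n]\neq1$. For the other values of $n$, let $\alpha_n$ be the given automorphism of order $q_n$; then $[V_n,{}_j\alpha_n]\ne1$ for all $j$, by coprime action. Lemma \ref{infex} now gives an extension of an $\fX$-group by an abelian group that is not in $\Si$, a contradiction.
\end{proof}

We end the section by answering Question 3.13 of \cite{FT2}. The example involves only two primes, so it also shows that $\fD_1\not\le\Si$ whenever $\sigma\ne\{\mathbb P\}$.

\begin{theo}\label{counter}
If the primes $p$ and $q$ lie in different members of $\sigma$, then some direct product of countably many finite soluble $\{p,q\}$-groups does not belong to $\Sn$. Hence $\Si$ contains all locally finite groups if and only if $\sigma=\{\mathbb P\}$.
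\end{theo}
\begin{proof}
Let $V$ be a faithful irreducible $\mathbb F_pC_q$-module, and let $X=V\rtimes C_q$ act affinely on the set $V$, of size $r$ say. Then $X^\sigma=V$ is transitive. Put $G_1=X$ and $H_1=1$. Inductively, let $G_{n+1}$ be the permutational wreath product $G_n\wr X$, and let
\[
H_{n+1}=G_n\times H_n\times1\times\dots\times1
\]
inside its base group. By induction, $H_n$ is subnormal in $G_n$.

We claim that $H_n^\sigma$ has defect $n$ in $G_n^\sigma$. This is clear for $n=1$. The direct power $L=(G_n^\sigma)^r$ is a normal subgroup of $G_{n+1}^\sigma$. Since $G_{n+1}^\sigma$ maps onto $X^\sigma$, it properly contains $L$ and permutes the $r$ factors transitively. Hence $L$ is the normal closure in $G_{n+1}^\sigma$ of
\[
H_{n+1}^\sigma=G_n^\sigma\times H_n^\sigma\times1\times\dots\times1 .
\]
This subgroup has defect $n$ in $L$, and the claim follows.

In $G=\Dr_n G_n$, the subgroup $H=\Dr_n H_n$ is a join of subnormal subgroups, while $H^\sigma=\Dr_n H_n^\sigma$ is not subnormal. By (Q1), $H$ is not $\sigma$-subnormal. Finally, if $\sigma=\{\mathbb P\}$, then every subgroup of every locally finite group is $\sigma$-subnormal.
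\end{proof}

\section{The class $\Ss$}\label{sectwo}

We begin by showing that a group outside $\Ss$ has a subnormal section of a very special shape. Call $W=\Dr_{n\ge1}W_n$ {\it critical} if it is soluble and there are a $\sigma$-sequence $(p_n)$ and a positive integer $d$ such that, for all $n$:
\begin{itemize}
\item[(C1)] $W_n=A_n\rtimes J_n$, where $A_n$ is an abelian $p_n$-group and $J_n=\langle H_n,K_n\rangle$ is a finite $p_n$-group;
\item[(C2)] $H_n$ and $K_n$ have class at most $d$, and all their subgroups are subnormal of defect at most $d$ in $W_n$;
\item[(C3)] $[A_n,{}_nJ_n]\neq1$.
\end{itemize}
We write $A,J,H,K$ for the direct products of the $A_n,J_n,H_n,K_n$, and $X_n=X\cap W_n$ for $X\le W$. Note that $[A,{}_dH]=[A,{}_dK]=1$. By Lemma \ref{dirprod}(1),
\begin{equation}\label{unip}
\text{if $X\le J$ is $\sigma$-subnormal in $W$, then $[A_n,{}_mX_n]=1$ for some $m$ and almost all $n$.}
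\end{equation}
Since $H$ and $K$ are subnormal, (C3) shows that $W\notin\Ss$. Deleting finitely many factors from a critical group, and renumbering, leaves a critical group.

\begin{lem}\label{critical}
Every group $G\notin\Ss$ has a critical subnormal section.
\end{lem}
\begin{proof}
By (Q5), applied to the class of subnormal sections of $G$, some soluble subnormal section is not in $\Ss$. Replace $G$ by such a section of least derived length. If $A$ is the last non-trivial term of the derived series, then $G/A\in\Ss$. By (Q4), there are subnormal subgroups $H$ and $K$ whose join $J$ is not $\sigma$-subnormal. As $JA$ is $\sigma$-subnormal in $G$, the subgroup $J$ is not $\sigma$-subnormal in $JA$.

Let $C$ be the core of $J$ in $JA$, and use bars for images in $\bar W=JA/C$. Since $J\cap A\le C$, we have $\bar W=\bar A\rtimes\bar J$, and $\bar J$ acts faithfully on $\bar A$. By Hall's theorem, the subnormal subgroups $\bar H$ and $\bar K$ are nilpotent. By Baer's theorem, $\bar W$ is locally nilpotent. Choose $d$ to bound the classes of $\bar H$ and $\bar K$, and the defects in $\bar W$ of all their subgroups.

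Since $\bar J$ is not $\sigma$-subnormal in $\bar W$, Lemma \ref{dirprod}(1) provides a $\sigma$-sequence $(p_n)$ for which the primary components satisfy $[\bar A_{p_n},{}_n\bar J_{p_n}]\ne1$. Put $A_n=\bar A_{p_n}$. Choose finite subgroups $H_n\le\bar H_{p_n}$ and $K_n\le\bar K_{p_n}$ such that $J_n=\langle H_n,K_n\rangle$ still satisfies $[A_n,{}_nJ_n]\neq1$. Then $W=\Dr_n A_nJ_n$ is critical.

The subgroups $\Dr_n H_n$ and $\Dr_n K_n$ are subnormal in $\bar W$. Also $\bar W/\bar A\in\Ss$, because it is a quotient of a $\sigma$-subnormal subgroup of $G/A$. Hence $\bar A\,\Dr_n J_n$ is $\sigma$-subnormal in $\bar W$, and so is its direct factor $W$. Thus $W$ is a quotient of a $\sigma$-subnormal subgroup of $G$, and Lemma \ref{sections} completes the proof.
\end{proof}

A product of two section-closed classes is section-closed. To prove that such a product lies in $\Ss$, it is therefore enough to show that it contains no critical group.

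We shall often use the following remark. Let $X$ and $Y$ be subgroups of a group acting on an abelian group $A$. Then
\begin{equation}\label{normalize}
\text{if $X$ normalizes $Y$ and $[A,{}_aX]=[A,{}_bY]=1$, then $[A,{}_{ab}XY]=1$.}
\end{equation}
Indeed, the series of the $[A,{}_jY]$ is $X$-invariant and $Y$ centralizes its factors.

The next result is the main step towards Theorem~\ref{A}(2). Writing a normal closure as a join of finitely many conjugates is a standard device; compare \cite[Corollary 1.4.4]{LS} and \cite[Lemma 5.2]{FT2}. Here we conjugate by an element of the unrestricted product of the $W_n$, so that all primes are treated at once.

\begin{lem}\label{cyclic}
An extension of an $\Ss$-group by a locally cyclic group lies in $\Ss$.
\end{lem}
\begin{proof}
Suppose that a critical group $W$ has a normal subgroup $N\in\Ss$ with $W/N$ locally cyclic. Choose $x_n\in H_n$ and $y_n\in K_n$ such that
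\[
H_n=(H_n\cap N)\langle x_n\rangle,\qquad K_n=(K_n\cap N)\langle y_n\rangle .
\]
The subgroups $\Dr_n\langle x_n\rangle$ and $\Dr_n\langle y_n\rangle$ are locally cyclic, and are subnormal by (C2). Their join $L$ is subnormal by Williams' theorem. As $N\in\Ss$, the subgroup
\[
U=\langle H\cap N,\,K\cap N,\,L\cap N\rangle
\]
is $\sigma$-subnormal in $N$. The cyclic $p_n$-group $L_nN/N$ is generated by the images of $x_n$ and $y_n$, and hence by the image of one of them, say $z_n$. Then $J_n=\langle U_n,z_n\rangle$.

Let $\alpha$ be the automorphism of $W$ that acts on each $W_n$ as conjugation by $z_n$. It leaves $N$ and $J$ invariant. Therefore
\[
V=\langle U,U^\alpha,\dots,U^{\alpha^d}\rangle
\]
is contained in $J$ and is $\sigma$-subnormal in $N$, hence in $W$. By \eqref{unip}, there is $m$ with $[A_n,{}_mV_n]=1$ for almost all $n$.

In any group, $\langle u,u^z,\dots,u^{z^d}\rangle=\langle u,[u,z],\dots,[u,{}_dz]\rangle$. So $V_n$ is generated by the elements $[u,{}_jz_n]$ with $u\in U_n$ and $0\le j\le d$. By (C2) we have $[u,{}_{d+1}z_n]=1$, and it follows that $z_n$ normalizes $V_n$. Thus $J_n=V_n\langle z_n\rangle$. Now \eqref{normalize} gives $[A_n,{}_{dm}J_n]=1$ for almost all $n$, contrary to (C3).
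\end{proof}

\begin{theo}\label{twosuff}
$\Ss\fD_2=\Ss=\fD_2\Ss$.
\end{theo}
\begin{proof}
Suppose that a critical group $W$ has a normal subgroup $N$ such that one of $N$, $W/N$ lies in $\Ss$ and the other, say $T$, lies in $\fD_2$. Each factor of the derived series of $T$ is an abelian $\fD_2$-group, so there is a bound for the ranks of almost all of its $p_n$-components. Since $T$ is soluble, after deleting finitely many $W_n$ we may assume that all these factors have finite rank.

If $T=N$, then $W\in\Ss$ by (Q6). If $T=W/N$, then $T$ has a finite series with locally cyclic factors, because a periodic abelian group of rank $r$ is a direct product of $r$ locally cyclic groups. Repeated use of Lemma \ref{cyclic} gives $W\in\Ss$. In both cases we have a contradiction.
\end{proof}

Groups of finite rank lie in $\fD_2$, so we have the answer to Question 5.9 of \cite{FT2}.

\begin{cor}
Every locally finite extension of an $\Ss$-group by a group of finite rank lies in $\Ss$.
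\end{cor}

For the converse of Theorem \ref{twosuff} we use a finite version of the exterior algebra example of Roseblade and Stonehewer \cite{RS}. Let $p$ be an odd prime, let $\Lambda$ be the exterior algebra of $V=\mathbb F_p^n$, and let $M(p,n)=\Lambda\oplus\Lambda$. The matrices
\[
h_u=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad k_v=\begin{pmatrix}1&0\\v&1\end{pmatrix}\qquad(u,v\in V)
\]
act on $M=M(p,n)$ from the right. They form two groups $H\simeq K\simeq(C_p)^n$, and we put $B=B(p,n)=\langle H,K\rangle$.

Since $u^2=v^2=0$ and $uv=-vu$, the commutator $[h_u,k_v]$ is the central scalar matrix $1+uv$. Hence $B$ is a quotient of $F(p,2n)$. Moreover, $HB'$ is abelian and upper triangular, so $B=HB'\rtimes K$. As $[M,H,H]$ is trivial, we have
\[
H\trianglelefteq H[M,H]\trianglelefteq HM\trianglelefteq HB'M\trianglelefteq M\rtimes B,
\]
and similarly for $K$. On the other hand, let $e_1,\dots,e_n$ be a basis of $V$. Applying $h_{e_1}-1$, $k_{e_2}-1$, $h_{e_3}-1,\dots$ in turn to $(1,0)$ produces a vector with an entry $e_1\cdots e_n\neq0$. So $[M,{}_nB]$ is non-trivial. By Lemma \ref{dirprod}(1), for every $\sigma$-sequence $(p_n)$,
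\begin{equation}\label{E}
E=\Dr_n\big(M(p_n,n)\rtimes B(p_n,n)\big)\notin\Ss .
\end{equation}

\begin{theo}\label{twoexact}
The following conditions on a group $Q$ are equivalent:
\begin{itemize}
\item[\rm(a)] $Q\in\fD_2$;
\item[\rm(b)] every extension of an $\Ss$-group by $Q$ lies in $\Ss$;
\item[\rm(c)] every split extension of a metabelian group by $Q$ lies in $\Ss$.
\end{itemize}
\end{theo}
\begin{proof}
By Theorem \ref{twosuff} and (Q6), (a) implies (b) and (b) implies (c). Suppose that $Q$ has a subnormal section $D=\Dr_n(C_{p_n})^n$ of type $2$. Each factor in \eqref{E} has the form $(M\rtimes HB')\rtimes K$, so $E\simeq N_0\rtimes D$ with $N_0$ metabelian. By Lemma \ref{induce}, some split extension of a metabelian group by $Q$ has $E$ as a subnormal section. Thus (c) fails.
\end{proof}

Theorems \ref{twosuff} and \ref{twoexact} prove Theorem~\ref{A}(2).

\begin{proof}[Proof of Theorem \ref{B}(2)]
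The condition is sufficient by Theorem \ref{twosuff}. If $\fX\not\le\fD_2$, then $\fX$ contains a group of type $2$. Passing to a quotient, we see that $\fX$ contains $\Dr_n M(p_n,n)$ for a suitable $\sigma$-sequence. The group $E$ in \eqref{E} is an extension of this group by a nilpotent group, and nilpotent groups lie in $\Ss$. Hence $\fX\Ss\neq\Ss$.
\end{proof}

\section{Extensions of $\Si$-groups that lie in $\Ss$}\label{secmixed}

We need to know that, in a finite $p$-group which does not involve $F(p,k)$, a bounded number of elements account for all commutators modulo $\gamma_3$. Ramsey-type theorems that find $F(p,k)$ in groups of class $2$ are due to Qiao \cite{Qiao}; see also Chen and Ye \cite{CY}. The statement needed here is different, and we prove it directly. The weighting by powers of $\varepsilon$ in the proof is the usual degeneration argument for tensors.

For $k\ge2$, put $r=r(k)=\binom{3k}{2}$.

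\begin{lem}\label{width}
Let $p>2r^2+1$, and let $P$ be a finite $p$-group with no section isomorphic to $F(p,k)$. Then there is a set $\Omega$ of at most $2r$ elements of $P$ such that $P'$ is generated by $\gamma_3(P)$ and the commutators $[g,x]$ with $g\in\Omega$, $x\in P$.
\end{lem}
\begin{proof}
We may factor out $\gamma_3(P)$ and then the Frattini subgroup of $P'$. So $P'$ is central and elementary abelian. Commutation induces an alternating $\mathbb F_p$-bilinear map $\beta\colon V\times V\to P'$, where $V=P/\Phi(P)$, and its values span $P'$.

Assume that the lemma is false. We can then choose successively, for $t=1,\dots,r$, vectors $a_t,b_t\in V$ and a linear form $\lambda_t$ on $P'$ such that
\[
\lambda_t\beta(a_t,b_t)=1,\qquad \lambda_t\beta(a_s,V)=\lambda_t\beta(b_s,V)=0\quad\text{for }s<t .
\]
Put $n=3k$, and list the pairs $1\le i<j\le n$ as $(i_1,j_1),\dots,(i_r,j_r)$. For $\varepsilon\in\mathbb F_p$ and $1\le i\le n$, define
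\[
v_i=\sum_{t\,:\,i_t=i}\varepsilon^t a_t+\sum_{t\,:\,j_t=i}\varepsilon^t b_t .
\]
When $\lambda_t\beta(v_{i_s},v_{j_s})$ is expanded, every term involving an index smaller than $t$ vanishes. Both $v_{i_s}$ and $v_{j_s}$ have a summand of index $t$ only if $s=t$. Hence
\[
\lambda_t\beta(v_{i_s},v_{j_s})=\varepsilon^{2t}f_{ts}(\varepsilon),
\]
where $f_{ts}$ is a polynomial of degree at most $2r$ with constant term $\delta_{ts}$. The polynomial $\det(f_{ts})$ has constant term $1$ and degree at most $2r^2<p-1$, so it does not vanish at some $\varepsilon\neq0$. For this $\varepsilon$, lift the $v_i$ to elements $x_1,\dots,x_n\in P$. The commutators $[x_i,x_j]$, $i<j$, are then linearly independent.

Let $L=\langle x_1,\dots,x_n\rangle$. Since $p$ is odd, $x\mapsto x^p$ is a homomorphism from $L$ to its centre. So $L^p$ is an abelian group on $n$ generators, and $\dim(L^p\cap L')\le n$. Consequently we may discard at most $n$ of the commutators $[x_i,x_j]$ so that the others remain independent in $L/L^p$.

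Regard the discarded pairs as the edges of a graph on $n$ vertices. By Tur\'an's theorem, this graph has an independent set of size $n/3=k$. The corresponding $x_i$ generate in $L/L^p$ a quotient of $F=F(p,k)$ by a normal subgroup that meets $F'$ trivially. Such a normal subgroup is central, and hence trivial because $Z(F)=F'$. Thus $F(p,k)$ is a section of $P$, a contradiction.
\end{proof}

\begin{lem}\label{key}
For all positive integers $c,u$ and $k\ge2$, there is an integer $m=m(c,k,u)$ with the following property. Let $p>2r(k)^2+1$, and let $P=\langle H,K\rangle$ be a finite $p$-group of class at most $c$ with no section isomorphic to $F(p,k)$. If $P$ acts on an abelian group $A$ and $[A,{}_uH]=[A,{}_uK]=1$, then $[A,{}_mP]=1$.
\end{lem}
\begin{proof}
We use induction on $c$, for all $u$ simultaneously. If $c=1$, take $m=u^2$ by \eqref{normalize}. Let $c\ge2$. Call $X\le P$ {\it good} if $[A,{}_eX]=1$ for some $e$ bounded in terms of $c,k,u$. The argument below has a bounded number of steps, each of which may increase $e$. Subgroups and conjugates of good subgroups are good. We claim:
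\begin{itemize}
\item[$(*)$] a join of boundedly many good subgroups of $HP'$ is good, and likewise for $KP'$.
\end{itemize}
A commutator of weight $c$ with an entry in $P'$ is trivial. Hence $T=\gamma_c(HP')$ equals $\gamma_c(H)$, and so $[A,{}_uT]=1$. The group $HP'/T$ has class less than $c$ and acts on each factor $[A,{}_jT]/[A,{}_{j+1}T]$. If $X,Y\le HP'$ satisfy $[A,{}_eX]=[A,{}_eY]=1$, the induction hypothesis gives
\[
[A,{}_{e'}\langle X,Y\rangle]=1,\qquad\text{where } e'=u\cdot m(c-1,k,e).
\]
This proves $(*)$.

Let $\Omega$ be as in Lemma \ref{width}. For $g\in\Omega$, the subgroup $[g,H]=\langle[g,h]:h\in H\rangle$ lies in $\langle H,H^g\rangle\le HP'$, so it is good by $(*)$. The same holds for $[g,K]$. All these subgroups lie in $P'$, so their join $R_2$ is good, again by $(*)$. Since $x\mapsto[g,x]\gamma_3(P)$ is a homomorphism and $P=\langle H,K\rangle$, we have $R_2\gamma_3(P)=\gamma_2(P)$.

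For $2\le t<c$, define
\[
R_{t+1}=\big\langle[R_t,H],[R_t,K]\big\rangle .
\]
By induction on $t$, we have $R_t\gamma_{t+1}(P)=\gamma_t(P)$. If $R_t$ is good, then so are $\langle R_t,H\rangle\le HP'$ and $\langle R_t,K\rangle\le KP'$. Hence $[R_t,H]$ and $[R_t,K]$ are good subgroups of $P'$, and $R_{t+1}$ is good. It follows that $P'=\langle R_2,\dots,R_c\rangle$ is good. Two applications of \eqref{normalize} show that $HP'$ and $P=(HP')K$ are good.
\end{proof}

As in \cite[Theorems 5.10 and 5.12]{FT2}, it is enough to assume that the normal subgroup lies in $\Sn$.

\begin{theo}\label{mixedsuff}
$\Sn\fD_3\le\Ss$.
\end{theo}
\begin{proof}
Suppose that a critical group $W$ has a normal subgroup $N\in\Sn$ with $W/N\in\fD_3$. As $W=\langle A,H,K\rangle$, all its cyclic subgroups are subnormal by Baer's theorem. Hence every subgroup of $N$ is $\sigma$-subnormal in $N$. By Lemma \ref{dirprod}(2), after deleting finitely many $W_n$ we may assume that $N$ is nilpotent, of class $c$ say.

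Put $L=J\cap AN$. Each element of $L$ acts on $A$ like an element of $N$, so
\[
[A,{}_{c+1}L]\le[A,{}_{c+1}N]\le\gamma_{c+1}(N)=1 .
\]
The group $P=J/L\simeq W/AN$ lies in $\fD_3$, and it is the direct product of the groups $P_n=J_n/L_n$. We record a consequence of Lemma \ref{key}.
\begin{itemize}
\item[$(\dagger)$] Let $T=\Dr_n T_n$ be a nilpotent quotient of $P$. Let $T_n$ act on an abelian group $Y_n$, with $[Y_n,{}_{2d}H_n]=[Y_n,{}_{2d}K_n]=1$. Then there is $m$ such that $[Y_n,{}_mT_n]=1$ for almost all $n$.
\end{itemize}
Indeed, all subgroups of $T$ are subnormal and $T\in\fD_3$. So there is $k\ge2$ such that, for almost all $n$, the group $T_n$ has no section $F(p_n,k)$. Since $p_n\to\infty$, Lemma \ref{key} applies for almost all $n$.

We next reduce to the case in which $P$ is nilpotent. By (C2), $[P_n,{}_{2d}H_n]=[P_n,{}_{2d}K_n]=1$. If $P/P^{(j)}$ is nilpotent, apply $(\dagger)$ with $T=P/P^{(j)}$ and $Y_n=P_n^{(j)}/P_n^{(j+1)}$. It follows that $P/P^{(j+1)}$ becomes nilpotent after finitely many $W_n$ are deleted. As $P$ is soluble, finitely many such steps make $P$ nilpotent.

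Finally, apply $(\dagger)$ with $T=P$ and $Y_n=[A_n,{}_jL_n]/[A_n,{}_{j+1}L_n]$, for $j=0,\dots,c$. We obtain an integer $m$ such that $[A_n,{}_mJ_n]=1$ for almost all $n$. This contradicts (C3).
\end{proof}

Our last theorem contains Theorem~\ref{A}(3).

\begin{theo}\label{mixedexact}
The following conditions on a group $Q$ are equivalent:
\begin{itemize}
\item[\rm(a)] $Q\in\fD_3$;
\item[\rm(b)] every extension of an $\Sn$-group by $Q$ lies in $\Ss$;
\item[\rm(c)] every extension of an $\Si$-group by $Q$ lies in $\Ss$;
\item[\rm(d)] every split extension of an abelian group by $Q$ lies in $\Ss$.
\end{itemize}
\end{theo}
\begin{proof}
By Theorem \ref{mixedsuff}, (a) implies (b), and clearly (b) implies (c) and (c) implies (d). Suppose that $Q$ has a subnormal section $\Dr_n F(p_n,n)$ of type $3$. Then $\Dr_n B(p_{2n},n)$ is also a subnormal section of $Q$. By Lemma \ref{induce}, some split extension of an abelian group by $Q$ has the subnormal section
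\[
\Dr_n\big(M(p_{2n},n)\rtimes B(p_{2n},n)\big).
\]
This group is not in $\Ss$, by \eqref{E}. Thus (d) fails.
\end{proof}

\end{document}
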